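# Constructive ordinal exponentiation for arbitrary bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Jong, Kraus, Nordvall Forsberg and Xu proved constructively that ordinal exponentiation defined by suprema agrees with exponentiation defined by decreasing lists, provided that the base has a trichotomous least element. They asked whether quotiented lists can remove this hypothesis. We show that they can, with no hypothesis on the base: two decreasing lists denote the same ordinal exactly when they have the same terms with inhabited coefficient. The same proof yields an exponentiation on all pairs of ordinals that satisfies the exponent laws and preserves decidable equality and trichotomy. We also determine exactly which bases can be cancelled, and show that the quotient cannot be avoided.

## 1. Introduction

An *ordinal* is a type with a proposition-valued, transitive, extensional and wellfounded relation. As in [1], we work in homotopy type theory [6] without excluded middle (LEM), choice or resizing. We identify an element of an ordinal with the initial segment it determines, and write $\cup$ and $\bigcup$ for suprema.

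An ordinal $a$ is *inhabited* if there exists $x<a$. An ordinal $\alpha$ has a least element exactly when $0<\alpha$, which is constructively stronger than being inhabited. The least element is *trichotomous* if every $a<\alpha$ satisfies $a=0$ or $0<a$.

### 1.1 Previous results

Classically, $\alpha^\beta$ can be built from finitely supported functions [5]. Grayson [3] proposed a constructive version using decreasing lists, together with the recursion
$$\alpha^\beta=1\cup\bigcup_{b<\beta}\alpha^b\cdot\alpha. \tag{1}$$
De Jong, Kraus, Nordvall Forsberg and Xu [1] showed that Grayson's list construction is not constructively valid in general. They took (1) as the definition of $\alpha^\beta$, as we do, and proved the following.

- **Main theorem** [1, Thm. 31]. If $\alpha$ has a trichotomous least element, then $\alpha^\beta$ is the lexicographically ordered set of decreasing lists with coefficients above $0$. For other bases they obtain a surjection from lists onto $\alpha^\beta$, without a description of its kernel [1, Prop. 36].
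- **Specification** [1, Thm. 16, Prop. 12]. If $0<\alpha$, then $\alpha^0=1$, $\alpha^{\beta+1}=\alpha^\beta\alpha$, and $\alpha^{(-)}$ preserves suprema of inhabited families. A total operation satisfying the first two equations, the supremum clause for all $\alpha\ne0$, and $0^\beta=0$ for $\beta\neq0$ exists if and only if LEM holds.
- **Decidability** [1, Cor. 32]. Exponentiation preserves decidable equality if the base has a trichotomous least element. It preserves trichotomy if the base has a least element.
- **Cancellation** [1, Thm. 53]. If $2\le\alpha$ and the least element is trichotomous, then $\alpha^\beta\le\alpha^\gamma$ implies $\beta\le\gamma$.

In [1, §9] they ask "whether it is possible to fuse the two constructions of this paper and define ordinal exponentiation for base ordinals that do not necessarily have a trichotomous least element via quotiented lists". To my knowledge the results above are the best known, and the question has remained open. Later work on the same notion of ordinal, such as [7, 8], concerns other problems.

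### 1.2 New results

A *term* is a pair $(a,b)$ of ordinals, with *coefficient* $a$ and *exponent* $b$. It is *essential* if $a$ is inhabited. Let $D(\alpha,\beta)$ be the set of finite, possibly empty, lists
$$(a_1,b_1),\dots,(a_n,b_n)\qquad\text{with } a_i<\alpha\text{ and }\beta>b_1>\dots>b_n .$$
We write concatenation with commas and define two relations.

- $l\sim m$ if every essential term of either list is a term of the other. This is an equivalence relation.
- $p\sqsubset l$ if $l=u,(a,b),s$ and $p=u,(x,b),r$ for some lists $u,r,s$ and some $x<a$.

For a set of lists modulo $\sim$, put $X<Y$ if there exist $p\in X$ and $l\in Y$ with $p\sqsubset l$. These definitions use neither suprema nor transfinite recursion.

**Theorem A.** *For all ordinals $\alpha$ and $\beta$, the quotient $D(\alpha,\beta)/{\sim}$ is an ordinal, and the map*
$$(a_1,b_1),\dots,(a_n,b_n)\ \longmapsto\ \alpha^{b_1}a_1+\dots+\alpha^{b_n}a_n$$
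*induces an order isomorphism $D(\alpha,\beta)/{\sim}\;\cong\;\alpha^\beta$. In particular, two such sums are equal if and only if they have the same essential terms.*

This answers the question and contains [1, Thm. 31] as a special case. Inhabited coefficients are Grayson's positively non-minimal elements [1, Def. 41]. He used them to restrict the lists, whereas we allow all lists and use them to define equality.

The operation (1) is not a satisfactory exponentiation for bases without a least element, since $\alpha^1=1\cup\alpha$. The lists suggest a repair. An omitted exponent stands for the coefficient $0$, so omissions should be allowed only if $0<\alpha$. Define
$$\alpha\uparrow\beta:=\{\,l\in D(\alpha,\beta)\mid \text{for every }c<\beta:\ c\text{ is an exponent of }l,\text{ or }0<\alpha\,\}/{\sim}.$$

**Theorem B.** *For all ordinals $\alpha,\beta,\gamma$, the quotient $\alpha\uparrow\beta$ is an ordinal, and:*

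1. *$\alpha\uparrow0=1$ and $\alpha\uparrow1=\alpha$. If $\beta\neq0$, then $0\uparrow\beta=0$.*
2. *$\alpha\uparrow(\beta+\gamma)=(\alpha\uparrow\beta)(\alpha\uparrow\gamma)$ and $\alpha\uparrow(\beta\gamma)=(\alpha\uparrow\beta)\uparrow\gamma$.*
3. *If $0<\alpha$, then $\alpha\uparrow\beta=\alpha^\beta$, and $\alpha\uparrow(-)$ preserves suprema of inhabited families. Conversely, if any function $f$ with $f(0)=1$ and $f(1)=\alpha$ preserves these suprema, then $0<\alpha$.*
4. *If $\alpha$ and $\beta$ have decidable equality, so does $\alpha\uparrow\beta$. If they are trichotomous, so is $\alpha\uparrow\beta$.*

Thus $\uparrow$ meets the whole specification of [1] once the side condition $\alpha\ne0$ of the supremum clause is replaced by the classically equivalent $0<\alpha$. By part 3, no weaker side condition is possible.

**Theorem C.** *For an ordinal $\alpha$, the following are equivalent.*

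1. *There exist $x<a<\alpha$.*
2. *For all $\beta,\gamma$, if $\alpha^\beta\le\alpha^\gamma$ then $\beta\le\gamma$.*
3. *The function $\alpha^{(-)}$ is injective.*

*In particular, every base $\alpha\ge2$ can be cancelled.*

The last theorem rules out three natural strengthenings of Theorem A.

**Theorem D.**

1. *Let $0<\alpha$. The relation $\sim$ on $D(\alpha,\beta)$ is generated, for every $\beta$, by deleting terms with coefficient $0$ if and only if the least element of $\alpha$ is trichotomous.*
2. *If $\alpha^\omega$ admits an injection into $\mathsf{List}(\alpha\times\omega)$ for every $\alpha\ge2$, then every proposition $P$ satisfies $\neg P$ or $\neg\neg P$.*
3. *Fix any ordinal $\alpha$. Every ordinal lies strictly below some power $\alpha^\beta$ if and only if $1<\alpha$ and LEM holds.*

By part 2, no subtype of these lists can constructively replace the quotient. By Theorem A and part 3, uniqueness of Cantor normal forms up to $\sim$ is constructive in every base, while their existence for all ordinals is constructive in no base.

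Unlike the results of [1], the proofs below have not been machine-checked.

## 2. Preliminaries

Ordinals and propositions belong to a fixed universe. "There exists" and "or" are propositionally truncated, and we eliminate them only when proving propositions. We use the following standard facts; see [6, §10.3], [2], [4] and [1, §2].

**(O1)** The relation $<$ on ordinals is transitive and wellfounded, hence irreflexive. We have $\gamma\le\delta$ if and only if every $\xi<\gamma$ satisfies $\xi<\delta$. The relation $\le$ is antisymmetric. Isomorphic ordinals are equal.

**(O2)** For a small family, $\xi<\bigcup_i\gamma_i$ if and only if $\xi<\gamma_i$ for some $i$.

**(O3)** The sum $\gamma+\delta$ is the ordered disjoint union. Its predecessors are the $g<\gamma$ and the $\gamma+d$ with $d<\delta$.

**(O4)** The predecessors of $\gamma\delta$ are the $\gamma d+g$ with $d<\delta$ and $g<\gamma$. The pair $(d,g)$ is unique, and these pairs are ordered lexicographically with $d$ dominant.

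**(O5)** Addition and multiplication are associative, with units $0$ and $1$. The map $\gamma\cdot(-)$ preserves all small suprema.

Quantifiers bounded by an ordinal range over its elements and are therefore small.

For a proposition $P$, let $[P]\gamma:=\bigcup_{p:P}\gamma$. Thus $\xi<[P]\gamma$ if and only if $P$ holds and $\xi<\gamma$. Put $\widehat P:=[P]1$. Then $\widehat P=1$ is equivalent to $P$, and $\widehat P=0$ is equivalent to $\neg P$. We will also use
$$\theta_P:=2\cup(\widehat P+1),$$
whose predecessors are $0$, $1$ and $\widehat P$.

For finitely many propositions $P_k$, the statement $\neg\neg\,\forall k\,(P_k\text{ or }\neg P_k)$ is constructively valid. So **when deriving a contradiction, we may assume that finitely many given propositions are decided**.

**Lemma 1.** *The following hold for lists with strictly decreasing exponents.*

1. *If $u,(a,b),r\ \sim\ v,(a',b),s$, then $u\sim v$ and $a=a'$.*
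2. *Two lists with the same set of exponents have the same sequence of exponents. Two lists with the same set of terms are equal.*

*Proof.* (1) The terms of $u$ and $v$ are exactly the terms of the respective lists with exponent above $b$. Hence $u\sim v$. If $x<a$, then $(a,b)$ is essential, so it occurs in the second list. That list has only one term with exponent $b$, so $a=a'$ and $x<a'$. This proves $a\le a'$, and symmetrically $a'\le a$.

(2) If one list is empty, so is the other. Otherwise each leading exponent is equal to or below the other, so they are equal by (O1). The tails then have the same set of exponents, and we use induction. The second statement follows because a term of a list is determined by its exponent. ∎

## 3. Lists and their values

We prove Theorem A and construct $\uparrow$ simultaneously. Fix an ordinal $\alpha$ and a proposition $Z$. Theorem A is the case where $Z$ is true, and Theorem B uses $Z=(0<\alpha)$. Put
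$$D_Z(\beta):=\{\,l\in D(\alpha,\beta)\mid\text{for every }c<\beta:\ c\text{ is an exponent of }l,\text{ or }Z\,\}.$$
Define two propositions:

- $N_Z(\beta)$: if $\beta$ is inhabited, then $Z$.
- $T_Z(b,\beta)$: $b<\beta$, and for every $c<\beta$ we have $c<b$ or $c=b$ or $Z$.

By transfinite recursion, define
$$W(\beta):=[N_Z(\beta)]1\ \cup\bigcup_{b\,:\,T_Z(b,\beta)}W(b)\,\alpha. \tag{2}$$
If $Z$ holds, then $D_Z(\beta)=D(\alpha,\beta)$ and (2) reduces to (1), so $W(\beta)=\alpha^\beta$.

The *value* of $l=(a_1,b_1),\dots,(a_n,b_n)$ is
$$|l|:=W(b_1)a_1+\dots+W(b_n)a_n .$$
The empty list $[\,]$ has value $0$. The value does not depend on the bound $\beta$.

A *cut* of $l\in D_Z(\beta)$ is a list $p\in D_Z(\beta)$ with $p\sqsubset l$. Write $l_{<i}$ for the first $i-1$ terms of $l$, and put
$$l[i,x,r]:=l_{<i},(x,b_i),r .$$

**Lemma 2.** *Let $l\in D_Z(\beta)$. The part of $l$ after its $i$-th term belongs to $D_Z(b_i)$. The cuts of $l$ are exactly the lists $l[i,x,r]$ with $x<a_i$ and $r\in D_Z(b_i)$.*

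*Proof.* An exponent $c<b_i$ can occur only after position $i$. This proves the first statement. Applied to a cut, it shows that every cut has the stated form.

Conversely, let $x<a_i$, $r\in D_Z(b_i)$ and $c<\beta$. Either $Z$ holds or $c=b_k$ for some $k$. If $k\le i$, then $c$ occurs in $l[i,x,r]$. If $k>i$, then $c<b_i$, so $c$ occurs in $r$ or $Z$ holds. Hence $l[i,x,r]\in D_Z(\beta)$. ∎

When $Z$ is true, part 1 of the next lemma corresponds to [1, Prop. 36].

**Lemma 3.**

1. *The predecessors of $W(\beta)$ are exactly the values of lists in $D_Z(\beta)$.*
2. *For $l\in D_Z(\beta)$, the predecessors of $|l|$ are exactly the values of cuts of $l$.*

*Proof.* (1) Use induction on $\beta$. By (O2) and (O4), $\xi<W(\beta)$ holds exactly when

- $N_Z(\beta)$ holds and $\xi=0$, or
- $\xi=W(b)a+e$ with $T_Z(b,\beta)$, $a<\alpha$ and $e<W(b)$.

The empty list belongs to $D_Z(\beta)$ exactly when $N_Z(\beta)$ holds. A list $(a,b),r$ belongs to $D_Z(\beta)$ exactly when $T_Z(b,\beta)$, $a<\alpha$ and $r\in D_Z(b)$. By induction, the $e<W(b)$ are exactly the values of these $r$.

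(2) By (O3), (O4) and induction on length, every list $l$ satisfies
$$\xi<|l|\iff \xi=|l_{<i}|+W(b_i)x+e\ \text{ for some } i,\ x<a_i,\ e<W(b_i). \tag{3}$$
Now apply part 1 to $e$ and use Lemma 2. ∎

**Lemma 4.** *If $l,m\in D(\alpha,\beta)$ and $l\sim m$, then $|l|=|m|$.*

*Proof.* Use induction on the sum of the lengths. Let $\xi<|l|$, written as in (3). Since $x<a_i$, the term $(a_i,b_i)$ is essential, so it is the $j$-th term of $m$ for some $j$. Lemma 1 gives $l_{<i}\sim m_{<j}$, so $|l_{<i}|=|m_{<j}|$ by induction. Then (3) gives $\xi<|m|$. Hence $|l|\le|m|$, and the reverse inequality is symmetric. ∎

## 4. Extensionality and the main theorem

The converse of Lemma 4 is the main difficulty. The classical proof compares leading essential terms. Here we cannot locate those terms, and we cannot compare exponents from different lists. Instead, we hold the beginning of a cut fixed and vary its tail. This cannot change the position of a matching cut in the other list, and that lets us compare two exponents one predecessor at a time.

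**Proposition 5.** *Let $l,m\in D_Z(\beta)$. If every cut of either list is equivalent to a cut of the other, then $l\sim m$.*

*Proof.* Write the terms of $l$ as $(a_i,b_i)$ and those of $m$ as $(a'_j,d_j)$. A *match at $(i,j)$* is a pair of cuts
$$p=l[i,x,r],\qquad q=m[j,y,s],\qquad p\sim q .$$
The hypothesis is symmetric in $l$ and $m$, so each step below also holds with their roles exchanged. We will use this observation:

> $(*)$ A cut $m[j,y,s]$ contains the terms $(a'_k,d_k)$ for $k<j$. It does not contain $(a'_j,d_j)$, and that term is essential.

Indeed, its only term with exponent $d_j$ is $(y,d_j)$, and $y<a'_j$.

**Step 1. If there is a match at $(i,j)$, then $\neg(d_j<b_i)$.**

Let $p,q$ be as above, and suppose $d_j<b_i$. We seek a contradiction, so we may assume that each of the finitely many propositions $d_k<b_i$ is decided. Let $r^*$ be the sublist of $m$ consisting of the terms with $d_k<b_i$.

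For every $c<b_i$, either $c$ occurs in $m$, and hence in $r^*$, or $Z$ holds. So $r^*\in D_Z(b_i)$, and $p^*:=l[i,x,r^*]$ is a cut of $l$.

We claim that $p^*$ contains every essential term $(a'_k,d_k)$ of $m$. If $d_k<b_i$, the term lies in $r^*$. Otherwise $k<j$, because $k\ge j$ would give $d_k<b_i$. The term then occurs in $q$, and hence in $p$. It does not occur in $r$, whose exponents are below $b_i$. So it occurs in $l_{<i},(x,b_i)$, which is also part of $p^*$. This proves the claim.

By hypothesis, $p^*$ is equivalent to a cut of $m$. That cut contains every essential term of $m$, contradicting $(*)$.

**Step 2. Suppose we have two matches**
$$p=l[i,x,r]\sim q=m[j,y,s],\qquad p'=l[i,x,r']\sim q'=m[j',y',s']$$
**with the same $i$ and $x$. Then $j=j'$.**

Suppose $j<j'$. By $(*)$, the essential term $(a'_j,d_j)$ occurs in $q'$ but not in $q$. So it occurs in $p'$ but not in $p$. These two lists share their first $i$ terms, so it occurs in $r'$. Thus $d_j<b_i$, contradicting Step 1. The case $j'<j$ is excluded in the same way. Since $j$ and $j'$ are natural numbers, $j=j'$.

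**Step 3. In a match $l[i,x,r]\sim m[j,y,s]$, we have $b_i=d_j$ and $x=y$.**

Let $c<b_i$. We first find $r'\in D_Z(b_i)$ containing the term $(a_i,c)$. Since $r\in D_Z(b_i)$, either $c$ occurs in $r$ or $Z$ holds. In the first case, change the coefficient of $c$ in $r$ to $a_i$. In the second case, take the one-term list $(a_i,c)$.

By the hypothesis and Step 2, $l[i,x,r']\sim m[j,y',s']$ for some $y'$ and $s'$, with the same $j$. The term $(a_i,c)$ is essential because $x<a_i$, so it occurs in $m[j,y',s']$. According to its position there,
$$d_j<c\quad\text{or}\quad d_j=c\quad\text{or}\quad c<d_j .$$
The first two cases give $d_j<b_i$, contradicting Step 1. So $c<d_j$.

This proves $b_i\le d_j$, and symmetry gives $b_i=d_j$. Lemma 1(1) then gives $x=y$.

**Step 4. $l\sim m$.**

Let $(a_i,b_i)$ be essential. For each $x<a_i$, replacing $a_i$ by $x$ in $l$ gives a cut. By the hypothesis and Step 3, there is a $j$ with $d_j=b_i$ and $x<a'_j$. The equation $d_j=b_i$ determines $j$ independently of $x$. Since $a_i$ is inhabited, we obtain one $j$ with $d_j=b_i$ and $a_i\le a'_j$.

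In particular, $(a'_j,d_j)$ is essential. By symmetry there is an $i'$ with $b_{i'}=d_j$ and $a'_j\le a_{i'}$. Then $i'=i$, so $a_i=a'_j$. Thus every essential term of $l$ occurs in $m$, and the converse is symmetric. ∎

**Theorem 6.** *For all $\alpha$, $\beta$ and $Z$, the value map induces an order isomorphism $D_Z(\beta)/{\sim}\;\cong\;W(\beta)$. Moreover, for $l,m\in D_Z(\beta)$, we have $|m|<|l|$ if and only if $m$ is equivalent to a cut of $l$.*

*Proof.* We show by induction on $\xi$ that any $l,m\in D_Z(\beta)$ with $|l|=|m|=\xi$ are equivalent. Let $p$ be a cut of $l$. By Lemma 3(2), $|p|<\xi$, and $|p|=|q|$ for some cut $q$ of $m$. The induction hypothesis gives $p\sim q$. The same holds with $l$ and $m$ exchanged, so Proposition 5 gives $l\sim m$.

Together with Lemmas 3(1) and 4, this shows that the value map induces a bijection from $D_Z(\beta)/{\sim}$ onto $W(\beta)$. Lemma 3(2) now gives the last assertion, which shows that the bijection preserves and reflects $<$. ∎

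In particular, $D_Z(\beta)/{\sim}$ is an ordinal. Taking $Z$ true proves **Theorem A**. Its last sentence applies to any two decreasing lists with coefficients below $\alpha$, since they lie in a common $D(\alpha,\beta)$.

**Remark 7.** Suppose $\alpha$ has a trichotomous least element. Deleting the terms with coefficient $0$ turns each list into an equivalent *reduced* list, meaning one whose terms are all essential. By Lemma 1(2), each class contains exactly one reduced list.

For reduced $l=u,(a,b),s$, the cuts at the displayed term reduce to the lists $u,r$ and $u,(x,b),r$, where $0<x<a$ and $r\in D(\alpha,b)$ is reduced. As the displayed term varies, these are exactly the lexicographic predecessors of $l$. This recovers [1, Thm. 31].

## 5. Proof of Theorem B

Take $Z=(0<\alpha)$, and abbreviate $N_Z$ and $T_Z$ to $N$ and $T$. By Theorem 6, $\alpha\uparrow\beta$ is an ordinal and equals $W(\beta)$.

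### Part 1

By (2), $W(0)=1$ and $W(1)=[Z]1\cup\alpha$. The latter equals $\alpha$, because $Z$ implies $1\le\alpha$. If $\alpha=0$, then $Z$ is false, $N(\beta)$ says $\beta=0$, and every $W(b)\alpha$ is $0$. So $0\uparrow\beta=[\beta=0]1$, which is $0$ when $\beta\ne0$.

### Part 2: sums

For $b<\beta$ and $c<\gamma$, (O3) gives
$$
\begin{aligned}
N(\beta+\gamma)&\iff N(\beta)\text{ and }N(\gamma),\\
T(b,\beta+\gamma)&\iff T(b,\beta)\text{ and }N(\gamma),\\
T(\beta+c,\beta+\gamma)&\iff T(c,\gamma).
\end{aligned}
$$
The second line holds because no element of the right summand is below or equal to $b$. By induction on $\gamma$ and (O5),
$$
\begin{aligned}
W(\beta+\gamma)&=[N(\gamma)]W(\beta)\cup\bigcup_{T(c,\gamma)}W(\beta+c)\,\alpha\\
&=[N(\gamma)]W(\beta)\cup\bigcup_{T(c,\gamma)}W(\beta)W(c)\,\alpha
\;=\;W(\beta)W(\gamma).
\end{aligned}
$$

### Part 2: products

Fix $\beta$, and put $Z':=(0<W(\beta))$. We first show
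$$Z'\iff N(\beta). \tag{4}$$
If $N(\beta)$ holds, then $0<W(\beta)$ by (2). Conversely, suppose $0<W(\beta)$. Then either $N(\beta)$ holds, or $0=W(b)a+e$ with $a<\alpha$ and $e<W(b)$. In the second case, any $x<a$ would give a predecessor $W(b)x+e$ of $0$. So $a=0$, which gives $Z$ and hence $N(\beta)$. This proves (4).

Let $V(\gamma):=W(\beta)\uparrow\gamma$. By Theorem 6 for the base $W(\beta)$,
$$V(\gamma)=[N_{Z'}(\gamma)]1\cup\bigcup_{T_{Z'}(c,\gamma)}V(c)W(\beta). \tag{5}$$
We prove $V(\gamma)=W(\beta\gamma)$ by induction on $\gamma$. For $c<\gamma$, the induction hypothesis, (2), (O5) and the law for sums give
$$V(c)W(\beta)=W(\beta c)W(\beta)=[N(\beta)]W(\beta c)\cup\bigcup_{T(b,\beta)}W(\beta c+b)\,\alpha. \tag{6}$$

By (4), $N_{Z'}(\gamma)$ is equivalent to $N(\beta\gamma)$. For $b<\beta$ and $c<\gamma$ we also have
$$T(\beta c+b,\beta\gamma)\iff T(b,\beta)\text{ and }T(c,\gamma)\iff T(b,\beta)\text{ and }T_{Z'}(c,\gamma).$$
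The first equivalence follows from (O4); for its forward direction, test the elements $\beta c+b'$ and $\beta c'+b$. The second holds because $\beta$ is inhabited here, so $Z'$ is equivalent to $Z$ by (4).

Substituting (6) into (5) therefore gives
$$V(\gamma)=W(\beta\gamma)\ \cup\bigcup_{T_{Z'}(c,\gamma)}[N(\beta)]W(\beta c).$$
It remains to show $W(\beta c)\le W(\beta\gamma)$ when $N(\beta)$ holds and $c<\gamma$. We check each part of the supremum (2) defining $W(\beta c)$.

First, $N(\beta)$ implies $N(\beta\gamma)$, so $1\le W(\beta\gamma)$. Next, let $d<\beta c$. Then $\beta$ is inhabited, so $Z$ holds. Also $d<\beta\gamma$, by (O4) and transitivity. Hence $T(d,\beta\gamma)$ holds, and $W(d)\alpha\le W(\beta\gamma)$. This completes the induction.

### Part 3

If $Z$ holds, then $W(\beta)=\alpha^\beta$, which preserves suprema of inhabited families by [1, Thm. 16]. The converse is the argument of [1, Prop. 12]: we have $\alpha=f(0\cup1)=f(0)\cup f(1)=1\cup\alpha$, so $0<\alpha$.

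### Part 4

For two given elements, decidability of their equality and trichotomy are both propositions. So we may choose representatives $l,m\in D_Z(\beta)$. Apply the defining condition of $D_Z(\beta)$ for each list to the finitely many exponents of the other. Either the lists have the same set of exponents, or $Z$ holds.

*Case 1: the exponents agree.* By Lemma 1, the lists have the same sequence of exponents, and $l\sim m$ is equivalent to $l=m$. This is decidable if $\alpha$ has decidable equality. If $\alpha$ is trichotomous, compare the coefficients from left to right. Either $l=m$, or the first difference exhibits one list as a cut of the other.

*Case 2: $0<\alpha$.* The statement about trichotomy is then [1, Cor. 32(ii)]. Suppose $\alpha$ and $\beta$ have decidable equality. Deleting the terms with coefficient $0$, we may assume that all coefficients of $l$ and $m$ are nonzero. We claim that $l\sim m$ is then equivalent to the decidable proposition $l=m$.

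It suffices to refute the conjunction of $l\sim m$ and $l\neq m$. In deriving this contradiction, we may decide for each coefficient whether it is inhabited. A coefficient that is not inhabited equals $0$, so all terms are essential. Lemma 1(2) then gives $l=m$, a contradiction. ∎

## 6. Proof of Theorem C

From now on $Z$ is true, so values are computed with $W(b)=\alpha^b$.

**(1) ⇒ (2).** Let $x<a<\alpha$, and suppose $\alpha^\beta\le\alpha^\gamma$. For $b<\beta$, the one-term list $(a,b)$ has value below $\alpha^\beta$, and hence below $\alpha^\gamma$. So it has the same value as some $m\in D(\alpha,\gamma)$. By Theorem A, the essential term $(a,b)$ occurs in $m$. Therefore $b<\gamma$.

**(2) ⇒ (3).** This follows from antisymmetry.

**(3) ⇒ (1).** Let $Q$ be the proposition that there exist $x<a<\alpha$. We claim that $\alpha^{\theta_Q}=\alpha^2$. Since $D(\alpha,2)\subseteq D(\alpha,\theta_Q)$, it suffices to show that every $l\in D(\alpha,\theta_Q)$ is equivalent to a list in $D(\alpha,2)$.

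- If $l$ is empty or has leading exponent $0$ or $1$, then $l\in D(\alpha,2)$.
- If $l$ has leading exponent $\widehat Q$ and a second term, then $\widehat Q$ is inhabited. So $\widehat Q=1$, and again $l\in D(\alpha,2)$.
- If $l$ is the single term $(a,\widehat Q)$, then $l\sim(a,1)$. Indeed, if $a$ is inhabited then $Q$ holds, and the two terms coincide.

This proves the claim. By injectivity, $\theta_Q=2$. So $\widehat Q<2$, which means that $Q$ or $\neg Q$ holds. If $\neg Q$, then no term with coefficient below $\alpha$ is essential, so every list has value $0$. Then $\alpha^1=1=\alpha^0$, contradicting injectivity. Hence $Q$ holds. ∎

## 7. Proof of Theorem D

### Part 1

Let $\approx$ be the equivalence relation generated by deleting terms with coefficient $0$. It is contained in $\sim$. If the least element of $\alpha$ is trichotomous, Remark 7 shows that the two relations agree.

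Conversely, suppose they agree for every $\beta$. Let $a<\alpha$, and let $P$ say that $a$ is inhabited. The one-term lists $(a,\widehat P)$ and $(a,1)$ in $D(\alpha,\theta_P)$ are related by $\sim$, and hence by $\approx$.

Consider the relation "every term of either list has coefficient $0$ or occurs in the other list". It is an equivalence relation containing the deletions, so it contains $\approx$. For our two lists it gives $a=0$ or $\widehat P=1$. So every $a<\alpha$ is zero or inhabited.

Now use induction on $a<\alpha$. If $a$ is inhabited, take $x<a$. By induction $x=0$ or $0<x$, and in both cases $0<a$. So the least element is trichotomous.

### Part 2

Given $P$, put $\alpha:=\theta_P$, and let $f:\alpha^\omega\to\mathsf{List}(\alpha\times\omega)$ be injective. The *shape* of a list is its sequence of second components. Shapes are lists of natural numbers, so their equality is decidable.

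Let $k$ be the length of $f(0)$, and consider the elements
$$\xi_n:=|(\widehat P,n)|<\alpha^\omega\qquad(0\le n\le2^k).$$
We can decide whether every $f(\xi_n)$ has the same shape as $f(0)$.

If one of them has a different shape, then $\neg\neg P$, because $\neg P$ would make every $\xi_n$ equal to $0$.

If they all have that shape, then $\neg P$. Indeed, $P$ would give $\alpha=2$, so there would be only $2^k$ lists of that shape. But the $2^k+1$ elements $\xi_n=|(1,n)|$ would be distinct by Theorem A, contradicting injectivity.

### Part 3

If LEM holds and $1<\alpha$, then $\beta\le\alpha^\beta$ for every $\beta$ [1, Prop. 58]. So every $\xi$ satisfies $\xi<\xi+1\le\alpha^{\xi+1}$.

Conversely, suppose every ordinal lies strictly below a power of $\alpha$. Then every ordinal is the value of a decreasing list with coefficients below $\alpha$.

First write $1=|m|$. Since $0<|m|$, the list $m$ has a cut, so $m=u,(a,b),s$ with $a$ inhabited. For any $x<a$, the cut $u,(x,b)$ has value below $1$, so it is equivalent to $[\,]$. This forces $x=0$. Hence $a=1$, which gives $1<\alpha$ and then $0<\alpha$. It follows that
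$$\alpha=|(1,1)|,\qquad \alpha+1=|(1,1),(1,0)|,\qquad\alpha^2=|(1,2)|.$$
The first equation gives $\alpha<\alpha^2$, so $\alpha+1\le\alpha^2$.

Given a proposition $P$, put
$$\xi:=(\alpha+1)\cup[P]\alpha^2,$$
and write $\xi=|l|$, where $l$ has terms $(a_i,b_i)$. Since $0<\xi$ and $\alpha<\xi$, Theorem 6 gives cuts
$$l[i,x,r]\sim[\,],\qquad l[i',x',r']\sim(1,1).$$
We decide $P$ by comparing the natural numbers $i$ and $i'$.

*Case $i\ne i'$.* Then $l$ has two essential terms with different exponents. If $P$ held, we would have $\xi=\alpha^2$ and hence $l\sim(1,2)$, which is impossible. So $\neg P$.

*Case $i=i'$.* The first cut shows that no term of $l_{<i},(x,b_i)$ is essential. The term $(1,1)$ occurs in the second cut, so either $(x',b_i)=(1,1)$, or it occurs in $r'$ and $1<b_i$. In these two cases respectively,
$$l_{<i},(1,1),(1,0)\qquad\text{or}\qquad l_{<i},(x,b_i),(1,1),(1,0)$$
is a cut of $l$ equivalent to $(1,1),(1,0)$. Therefore $\alpha+1<\xi$. By (O2) and irreflexivity, $\alpha+1<[P]\alpha^2$, so $P$ holds.

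Thus LEM holds. ∎

## References

[1] T. de Jong, N. Kraus, F. Nordvall Forsberg and C. Xu, *Constructive ordinal exponentiation*, arXiv:2501.14542. Extended version of *Ordinal exponentiation in homotopy type theory*, LICS 2025. Numbering refers to the extended version.

[2] M. H. Escardó and contributors, *TypeTopology*, Agda library, `Ordinals` modules.

[3] R. J. Grayson, *Constructive well-orderings*, Zeitschrift für mathematische Logik und Grundlagen der Mathematik 28 (1982), 495–504.

[4] N. Kraus, F. Nordvall Forsberg and C. Xu, *Type-theoretic approaches to ordinals*, Theoretical Computer Science 957 (2023).

[5] W. Sierpiński, *Cardinal and Ordinal Numbers*, PWN, Warsaw, 1958, §XIV.15.

[6] The Univalent Foundations Program, *Homotopy Type Theory: Univalent Foundations of Mathematics*, Institute for Advanced Study, 2013.

[7] B. van den Berg, *Initial algebras from constructive ordinals*, arXiv:2607.25460.

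[8] S. Wang, *Antichain of ordinals in intuitionistic set theory*, arXiv:2510.18859.
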